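\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\epi}{\tilde\Lambda}

\begin{document}

\title{Sorted words and the projective description of the epicyclic category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 12K10}
\keywords{Cyclic category, Epicyclic category, Semifields, Projective geometry, Normal forms}

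\begin{abstract}
We give a short proof of the theorem of Connes and Consani which identifies the cyclic and epicyclic categories, defined by generators and relations, with categories of projective spaces over the semifield $\Z_{\max}$. We set aside the relation which prescribes the order of the rotation. The other relations sort every word, and a sorted word can be read off from the semilinear map that it defines. The relation set aside then accounts for the passage to projective classes. One argument treats both categories and uses no structure theorem for either.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a direct proof of the description, due to A.~Connes and C.~Consani \cite[Theorem~3.15]{CC1}, of the cyclic and epicyclic categories in terms of geometry in characteristic one. The cyclic category $\Lambda$ of \cite{Co} is obtained by adjoining rotations $\tau$ to the simplicial category $\Delta$. T.~Goodwillie's epicyclic category $\epi$ (cf.~\cite{BFG}) contains, in addition, power maps $\pi_k$. On the geometric side, let $\F=\Z_{\max}$ and let $\F^{(n)}$ be $\F$ with scalars acting through their $n$-th powers. The theorem asserts that $\epi$ is the category of the $\F^{(n)}$ and of projective classes of semilinear maps, and that $\Lambda$ corresponds to the linear maps. Its substance is that the defining relations are \emph{complete}: they imply every identity between projective classes.

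The proof in \cite{CC1} goes through the category of archimedean sets. One first identifies $\Lambda$ with a subcategory of it, a step left there as a verification. One then factors a morphism of degree $k$ as a cyclic morphism followed by $\pi_k$. The cyclic factor is determined only up to an action of $\Z/k\Z$ (cf.~also \cite[\S1.2]{Ka}). This ambiguity is handled by letting the positive integers act by correspondences and forming a semi-direct product, which is compared with $\epi$ and then embedded in a category of semimodules. The later accounts \cite{CC2,CC3} refer to \cite{CC1} for the epicyclic case, while \cite{Ka,Mc} take a geometric model as the definition.

Our argument rests on the observation that the ambiguity disappears if the relation $\tau^n=\id$ is used \emph{last}. In \S\ref{words} we show that the other relations bring every word in the generators to the form
\[
\pi_k\,\alpha\,\tau^j,\qquad k\geq1,\quad \alpha\in\Delta,\quad j\geq0.
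\]
In \S\ref{geom} we attach to each word an actual semilinear map $f$, viewed as a non-decreasing map $\Z\to\Z$. This map determines all three factors: $k$ is its degree, $j$ is the first integer at which it is non-negative, and $\alpha$ lists the values of $f$ over the period which starts at $j$. Finally, $\tau^n$ acts on $\F^{(n)}$ as a generator of the group of non-zero scalars, so that imposing $\tau^n=\id$ amounts to taking projective classes. Archimedean sets, correspondences and semi-direct products are not needed, and the cyclic case is proved along with the epicyclic one rather than before it. The only fact we use without proof is that faces and degeneracies generate $\Delta$.

Several ingredients are known. The use of periodic maps of $\Z$ for $\Lambda$ goes back to \cite{FT} (cf.~also \cite{El}), and their translation into semilinear maps, which we reprove in Lemma~\ref{dict}, is that of \cite{CC1} and \cite[\S2]{CC3}. Dropping the relation $\tau^n=\id$ is the idea behind the duplicial objects of W.~Dwyer and D.~Kan \cite{DK} and behind the paracyclic category, to which $\epi$ is related in \cite[\S2.1]{Mc}. For $k=1$ our normal form is the familiar unique factorization of paracyclic morphisms (cf.~\cite{FL} and \cite[Proposition~4.1]{CMS}). What we add is that this factorization remains unique in the presence of the power maps, and that this yields the whole theorem in a few lines.

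\section{The epicyclic category and its words}\label{words}

In this section we recall the presentations of $\Lambda$ and $\epi$ and use them to sort words. We index objects by their cardinality: for $n\geq1$, the ordered set $\ul n=\{0,\dots,n-1\}$ is the object usually denoted by $[n-1]$.

\subsection{Generators and relations}

The morphisms of $\Delta$ are the non-decreasing maps $\alpha:\ul a\to\ul b$. Each of them is a composite of faces and degeneracies
\[
\delta_i:\ul n\to\ul{n+1}\quad(0\leq i\leq n),\qquad
\sigma_i:\ul{n+1}\to\ul n\quad(0\leq i<n),
\]
where $\delta_i$ is the injection which omits $i$ and $\sigma_i$ is the surjection which takes the value $i$ twice. We extend $\alpha$ to a non-decreasing map $\bar\alpha:\Z\to\Z$ by
\[
\bar\alpha(x+qa)=\alpha(x)+qb,\qquad x\in\ul a,\ q\in\Z.
\]
The subdivision $\Sd_k(\alpha):\ul{ka}\to\ul{kb}$ is the concatenation of $k$ copies of $\alpha$, i.e.\ the restriction of $\bar\alpha$ to $\ul{ka}$. Directly from these definitions,
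\begin{equation}\label{bar}
\overline{\id}=\id,\qquad
\overline{\beta\circ\alpha}=\bar\beta\circ\bar\alpha,\qquad
\overline{\Sd_k(\alpha)}=\bar\alpha.
\end{equation}

The following are the presentations used in \cite[Propositions~2.3 and~2.8]{CC1}; the second one comes from \cite[Definition~1.1]{BFG}.

\begin{defn}
$(i)$ The \emph{cyclic category} $\Lambda$ is obtained by adjoining to $\Delta$ a morphism $\tau:\ul n\to\ul n$ for each $n\geq1$, subject to the relations
\begin{equation}\label{C}
\begin{aligned}
\tau\delta_i&=\delta_{i-1}\tau\quad(0<i\leq n),&\qquad \tau\delta_0&=\delta_n,\\
\tau\sigma_i&=\sigma_{i-1}\tau\quad(0<i<n),& \tau\sigma_0&=\sigma_{n-1}\tau^2,
\end{aligned}
\end{equation}
for the faces and degeneracies displayed above, and to the relation
\begin{equation}\label{P}
\tau^n=\id\quad\text{on }\ul n.
\end{equation}

$(ii)$ The \emph{epicyclic category} $\epi$ is obtained by adjoining to $\Lambda$ a morphism $\pi_k:\ul{kn}\to\ul n$ for each $k,n\geq1$, subject to
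\begin{equation}\label{E}
\pi_1=\id,\qquad \pi_\ell\pi_k=\pi_{\ell k},\qquad
\alpha\pi_k=\pi_k\Sd_k(\alpha)\quad(\alpha\in\Delta),\qquad
\tau\pi_k=\pi_k\tau.
\end{equation}
\end{defn}

A \emph{word} $w:\ul a\to\ul b$ is a composable, possibly empty, string of letters, each of which is a morphism of $\Delta$, a $\tau$ or a $\pi_k$. We write $w\equiv w'$ when one can pass from $w$ to $w'$ using the composition law and the identities of $\Delta$ and the relations \eqref{C} and \eqref{E}, \emph{without using} \eqref{P}. Thus the morphisms of $\epi$ are the words modulo $\equiv$ and \eqref{P}.

\subsection{Sorting a word}

A word $\ul a\to\ul b$ is \emph{sorted} if it has the form $\pi_k\alpha\tau^j$, where $k\geq1$, $j\geq0$ and $\alpha:\ul a\to\ul{kb}$ is a morphism of $\Delta$.

\begin{prop}\label{sort}
For every word $w$ there is a sorted word $s$ such that $w\equiv s$.
\end{prop}

\begin{proof}
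For every face or degeneracy $\epsilon$, \eqref{C} gives $\tau\epsilon\equiv\epsilon'\tau^e$, where $\epsilon'$ is again a face or a degeneracy and $e\geq0$. By iteration, any power of $\tau$ can be moved to the right across $\epsilon$. Treating the factors of $\alpha\in\Delta$ one after the other, we obtain $\tau\alpha\equiv\alpha'\tau^i$ for some $\alpha'\in\Delta$ and $i\geq0$.

We now use induction on the length of $w$. The empty word is $\equiv\pi_1\,\id\,\tau^0$. By \eqref{E}, a sorted word preceded by one more letter can be sorted again:
\begin{align*}
\pi_\ell\cdot\pi_k\alpha\tau^j&\equiv\pi_{\ell k}\,\alpha\,\tau^j,\\
\beta\cdot\pi_k\alpha\tau^j&\equiv\pi_k\,(\Sd_k(\beta)\circ\alpha)\,\tau^j\qquad(\beta\in\Delta),\\
\tau\cdot\pi_k\alpha\tau^j&\equiv\pi_k\,\tau\alpha\,\tau^j\equiv\pi_k\,\alpha'\,\tau^{i+j}.\qedhere
\end{align*}
\end{proof}

\section{\texorpdfstring{$\epi$ and semilinear maps over $\Z_{\max}$}{The epicyclic category and semilinear maps}}\label{geom}

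In this section we evaluate words as semilinear maps and deduce the theorem. We write the semifield $\F=\Z_{\max}$ multiplicatively: $\F=\{0\}\cup\{u^x\mid x\in\Z\}$, with product $u^xu^y=u^{x+y}$ and sum $u^x\vee u^y=u^{\max(x,y)}$, the element $0$ being neutral for $\vee$ and absorbing for the product.

\subsection{\texorpdfstring{The categories $\cP_\F^1\subset\cP_\F$}{The two projective categories}}

As for fields, endomorphisms of $\F$ are required to be injective (cf.~Remark~\ref{final}~$a)$). They are exactly the Frobenius maps $\Fr_k(\lambda)=\lambda^k$, $k\geq1$. Indeed, these maps are multiplicative and increasing, hence additive. Conversely, an endomorphism preserves units, so it sends $u$ to $u^k$ for some $k\in\Z$; the equality $1\vee u=u$ forces $k\geq0$, and injectivity excludes $k=0$.

Restricting scalars along $\Fr_n$ in the free semimodule $\F$ gives the semimodule $\F^{(n)}$, which is the monoid $(\F,\vee)$ with the action $\lambda\cdot\xi=\lambda^n\xi$.

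\begin{defn}[cf.~{\cite[\S3]{CC1}}]
The objects of $\cP_\F$ are the $\F^{(n)}$, $n\geq1$. A morphism $\F^{(a)}\to\F^{(b)}$ consists of an endomorphism $\Fr_k$ and a projective class of additive maps $\phi:\F^{(a)}\to\F^{(b)}$ such that
\begin{equation}\label{semi}
\phi^{-1}(\{0\})=\{0\},\qquad
\phi(\lambda\cdot\xi)=\Fr_k(\lambda)\cdot\phi(\xi)\quad\forall\lambda\in\F,\ \xi\in\F^{(a)}.
\end{equation}
The projective class of $\phi$ is formed by the maps $\mu\cdot\phi$, $\mu\in\F^\times$, and composition is induced by that of maps. The subcategory $\cP^1_\F$ has the same objects, and its morphisms are those with $k=1$.
\end{defn}

Let $\cS(a,b)$ be the set of non-decreasing maps $f:\Z\to\Z$ for which there is an integer $k\geq1$ such that
\begin{equation}\label{per}
f(x+a)=f(x)+kb\qquad\forall x\in\Z.
\end{equation}
This integer is unique and we call it the \emph{degree} of $f$. The composite of $f\in\cS(a,b)$ and $g\in\cS(b,c)$ lies in $\cS(a,c)$, and degrees multiply.

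\begin{lem}\label{dict}
The formula $\phi(u^x)=u^{f(x)}$ identifies, compatibly with composition, the morphisms $\F^{(a)}\to\F^{(b)}$ of $\cP_\F$ with the elements of $\cS(a,b)$ modulo the addition of constants in $b\Z$. The morphisms of $\cP_\F^1$ correspond to the maps of degree one.
\end{lem}

\begin{proof}
A map $\phi$ with $\phi^{-1}(\{0\})=\{0\}$ is the same thing as a map $f:\Z\to\Z$. It is additive if and only if $f$ preserves $\max$, i.e.\ is non-decreasing. The second condition in \eqref{semi} is \eqref{per} when $\lambda=u$, and this case implies the others since $u$ generates the group $\F^\times$. Replacing $\phi$ by $u^m\cdot\phi$ adds $mb$ to $f$.
\end{proof}

\subsection{The value of a word}

We assign to each letter a map $\Z\to\Z$ as follows.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Letter & Value & Element of & Degree\\
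\hline
$\alpha:\ul a\to\ul b$ in $\Delta$ & $\bar\alpha$ & $\cS(a,b)$ & $1$\\
$\tau:\ul n\to\ul n$ & $x\mapsto x-1$ & $\cS(n,n)$ & $1$\\
$\pi_k:\ul{kn}\to\ul n$ & $x\mapsto x$ & $\cS(kn,n)$ & $k$\\
\hline
\end{tabular}
\end{center}
\medskip

\noindent The \emph{value} $|w|\in\cS(a,b)$ of a word $w:\ul a\to\ul b$ is the composite of the values of its letters. In particular, the value of the sorted word $\pi_k\alpha\tau^j$ is the map $x\mapsto\bar\alpha(x-j)$, of degree $k$.

\begin{prop}\label{value}
$(i)$ If $w\equiv w'$, then $|w|=|w'|$.

$(ii)$ A map $f\in\cS(a,b)$ is the value of at most one sorted word $\ul a\to\ul b$, and of exactly one if $f(-1)<0$.
\end{prop}

\begin{proof}
$(i)$ By \eqref{bar}, values respect the composition law and the identities of $\Delta$. They respect \eqref{E} because $|\pi_k|$ is the identity of $\Z$, $\overline{\Sd_k(\alpha)}=\bar\alpha$, and $|\tau|$ is the same map for all objects. For \eqref{C} we use the formulas
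\[
\bar\delta_i(x)=x+1+\Big\lfloor\frac{x-i}{n}\Big\rfloor,\qquad
\bar\sigma_i(x)=x-1-\Big\lfloor\frac{x-i-1}{n+1}\Big\rfloor.
\]
They hold because the right-hand sides have the required periodicity and agree with $\delta_i$ on $\ul n$ and with $\sigma_i$ on $\ul{n+1}$. Substitution gives
\begin{align*}
\bar\delta_i(x)-1&=\bar\delta_{i-1}(x-1),&\bar\delta_0(x)-1&=\bar\delta_n(x),\\
\bar\sigma_i(x)-1&=\bar\sigma_{i-1}(x-1),&\bar\sigma_0(x)-1&=\bar\sigma_{n-1}(x-2),
\end{align*}
which are the four relations \eqref{C}.

$(ii)$ In a sorted word $\pi_k\alpha\tau^j$ with value $f$, the index $k$ must be the degree of $f$. Fix this $k$. For $j\in\Z$, the map $g(x)=f(x+j)$ is non-decreasing and satisfies \eqref{per}. It is therefore of the form $\bar\alpha$, with $\alpha:\ul a\to\ul{kb}$ in $\Delta$, if and only if $g(0)\geq0$ and $g(a-1)<kb$; and then $\alpha$ is the restriction of $g$ to $\ul a$. Since $g(a-1)=g(-1)+kb$, these two inequalities read
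\[
f(j-1)<0\leq f(j).
\]
As $f$ is non-decreasing and unbounded in both directions, exactly one integer $j$ satisfies them. This integer is non-negative when $f(-1)<0$.
\end{proof}

\subsection{\texorpdfstring{The isomorphisms $\epi\simeq\cP_\F$ and $\Lambda\simeq\cP^1_\F$}{The two isomorphisms}}

We can now prove the theorem of \cite{CC1}. The isomorphisms are given on the generators by the table above, and are thus the canonical ones considered there.

\begin{thm}[Connes--Consani]\label{main}
$(i)$ Sending $\ul n$ to $\F^{(n)}$ and a word to the projective class of its value defines an isomorphism of categories $\epi\to\cP_\F$.

$(ii)$ The same rule defines an isomorphism $\Lambda\to\cP^1_\F$. Under these isomorphisms, the natural functor $\Lambda\to\epi$ is the inclusion $\cP^1_\F\subset\cP_\F$.
\end{thm}

\begin{proof}
$(i)$ We describe $\cP_\F$ by Lemma~\ref{dict}. The rule respects $\equiv$ by Proposition~\ref{value}~$(i)$. It respects \eqref{P} because the value $x\mapsto x-n$ of $\tau^n$ lies in the class of the identity of $\F^{(n)}$. Hence it defines a functor, which is bijective on objects.

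The functor is full. Indeed, by subtracting a large multiple of $b$, one finds in every class a representative $f$ with $f(-1)<0$, and $f$ is the value of a word by Proposition~\ref{value}~$(ii)$.

The functor is faithful. Let $w,w':\ul a\to\ul b$ be words whose values lie in the same class. Exchanging them if necessary, we have $|w'|=|w|-mb$ with $m\geq0$, that is,
\[
|w'|=|\tau^{mb}w|.
\]
Sort $w'$ and $\tau^{mb}w$ by Proposition~\ref{sort}. The two sorted words have the same value by Proposition~\ref{value}~$(i)$, so they coincide by Proposition~\ref{value}~$(ii)$. Thus $w'\equiv\tau^{mb}w$, and \eqref{P} gives $w'=w$ in $\epi$.

$(ii)$ Omit the letters $\pi_k$ and the relations \eqref{E} throughout, and keep only the maps of degree one. A sorted word is then $\alpha\tau^j$. The proof of Proposition~\ref{sort} sorts every word using only $\Delta$ and \eqref{C}, and Proposition~\ref{value} holds with $k=1$. The proof of $(i)$ therefore applies unchanged and gives $\Lambda\simeq\cP^1_\F$. The last assertion holds because the two isomorphisms agree on $\Delta$ and on the rotations.
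\end{proof}

\begin{rem}\label{final}
$a)$ The restriction to injective endomorphisms is implicit in \cite[Lemma~3.12]{CC1} and explicit in \cite{CC2}. It excludes only the map $\Fr_0$, which sends every non-zero element to $1$, and it is necessary. If $\Fr_0$ were allowed, the constant map $f=0$ would give every object an idempotent endomorphism other than the identity. But by Theorem~\ref{main} the endomorphisms of $\ul1$ in $\epi$ are the classes of the maps $x\mapsto kx$, $k\geq1$, and only the identity is idempotent.

$b)$ It is essential to postpone \eqref{P}, since sorted words are not unique in $\epi$ itself, even after reducing the exponent of $\tau$. The words $\pi_2\delta_0,\ \pi_2\delta_1:\ul1\to\ul1$ have the distinct values $2x+1$ and $2x$. Yet $\tau=\id$ on $\ul1$, so that in $\epi$ one has
\[
\pi_2\delta_0=\tau\pi_2\delta_0=\pi_2\tau\delta_0=\pi_2\delta_1.
\]
This is the smallest instance of the $\Z/k\Z$ ambiguity mentioned in the introduction.

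$c)$ Replacing \eqref{P} by $\tau^{rn}=\id$ in the definition of $\Lambda$ gives the $r$-cyclic category $\Lambda_r$. The proof of $(ii)$, with constants in $rb\Z$ in place of $b\Z$, identifies its morphisms $\ul a\to\ul b$ with the maps of degree one in $\cS(a,b)$ modulo $rb\Z$. This recovers \cite[Proposition~2.3]{CC1} for every $r\geq1$.
\end{rem}

\end{document}
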